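\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Two-Terminal Preflows and Labelings of the Sphere for $S^2$-Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain (2007) proposed deriving Tutte's $5$-flow conjecture from $S^2$-flows. The plan was to label the unit sphere with $\pm1,\dots,\pm4$ so that antipodal points have opposite labels and three equally spaced points on a great circle have labels summing to zero. Ulyanov (2026) showed that these eight labels do not suffice. This leaves the possibility of using larger integers, the group $\Z_5$, or another finite group. We rule out all of them: a labeling with values in a finitely generated abelian group is identically zero. The result comes from a rigidity theorem, valid in every abelian group, which says that a labeling preserves every integer relation among three unit vectors. We prove it by rotating and gluing two-terminal preflows. As a second application, we show that every bounded real labeling is linear. This removes the continuity hypothesis from the Gleason-type theorem of Caves, Fuchs, Manne and Renes (Found. Phys. 34 (2004), 193--209) for trine measurements.
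\end{abstract}

\section{Introduction}

Graphs in this paper are finite. They may have parallel edges but have no loops. We write $S^d$ for the Euclidean unit sphere in $\R^{d+1}$.

Tutte~\cite{Tutte54} conjectured that every bridgeless graph admits a nowhere-zero $5$-flow, and Seymour~\cite{Seymour} proved the statement with $6$ in place of $5$. Jain~\cite{Jain} suggested approaching the conjecture through flows whose values are unit vectors. Such flows were studied by Thomassen~\cite{Thomassen} and Wang et al.~\cite{Wang}, and more recently in~\cite{HMM,LLLSp,LLLS,MMRT,Ulyanov}.

\begin{definition}
Let $\Omega$ be a subset of an abelian group, let $G$ be an oriented graph, and let $f:E(G)\to\Omega$. The \emph{boundary} of $f$ at a vertex is the sum of the values on the outgoing edges minus the sum of the values on the incoming edges. We call $f$ an \emph{$\Omega$-flow} if its boundary vanishes everywhere, and a \emph{two-terminal $\Omega$-preflow} if its boundary vanishes outside two specified vertices.
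\end{definition}

Our subject is the step that is meant to turn a unit vector flow into a classical one.

\begin{definition}
A \emph{trine} is a triple of unit vectors with sum zero, that is, three equally spaced points on a great circle. Let $A$ be an abelian group, and let $X=-X$ be a set of unit vectors. An \emph{$A$-labeling} of $X$ is a map $q:X\to A$ such that
\begin{enumerate}[label=(\arabic*)]
\item $q(-\bm x)=-q(\bm x)$ for every $\bm x\in X$;
\item $q(\bm x)+q(\bm y)+q(\bm z)=0$ for every trine $\{\bm x,\bm y,\bm z\}\subseteq X$.
\end{enumerate}
It is \emph{nowhere-zero} if it does not take the value $0$.
\end{definition}

The outgoing values of an $S^d$-flow at a vertex of degree three form a trine. Hence an $A$-labeling of $S^d$ converts every $S^d$-flow of a cubic graph into an $A$-flow. On the circle this works well. Writing $1$ and $-1$ alternately around each inscribed regular hexagon gives a nowhere-zero $\Z_3$-labeling of $S^1$. This accounts for Thomassen's theorem~\cite{Thomassen} that a cubic graph with an $S^1$-flow admits a nowhere-zero $3$-flow. Jain made two conjectures for the sphere, which together imply the $5$-flow conjecture.

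\begin{conjecture}[\cite{Jain}]\label{conj:Jain}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Every bridgeless graph admits an $S^2$-flow.
\item The sphere $S^2$ has a $\Z$-labeling with values in $\{\pm1,\pm2,\pm3,\pm4\}$.
\end{enumerate}
\end{conjecture}

Ulyanov recently found two point sets on which the labels $\pm5$ are also needed.

\begin{theorem}[\cite{Ulyanov}]\label{thm:Ulyanov}
Conjecture~\ref{conj:Jain}(2) is false.
\end{theorem}

Theorem~\ref{thm:Ulyanov} does not dispose of Jain's approach. A labeling with a larger bound would still extract integer flows from $S^2$-flows. Moreover, a nowhere-zero $\Z_5$-labeling would serve just as well as the one Jain asked for, because a graph with a nowhere-zero $\Z_5$-flow admits a nowhere-zero $5$-flow~\cite{Tutte54}. That equivalence is a theorem about graphs and does not apply to the system of trines, so Theorem~\ref{thm:Ulyanov} does not exclude such a labeling. The following problem therefore remains.

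\begin{problem}\label{prob}
Is there an integer $k$ for which $S^2$ has
\begin{enumerate}[label=(\arabic*)]
\item a $\Z$-labeling with values in $\{\pm1,\dots,\pm(k-1)\}$, or
\item a nowhere-zero labeling in an abelian group of order $k$?
\end{enumerate}
\end{problem}

We know of no earlier answer to (1) for any $k\ge6$, or to (2) for any $k\ge5$. Our first result answers both parts for all $k$, and it does so without assuming that the labeling is nowhere-zero.

\begin{theorem}\label{thm:discrete}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $A$ is a finitely generated abelian group, then every $A$-labeling of $S^2$ is identically zero.
\item For every $k\ge2$ there is a finite set $X_k=-X_k\subseteq S^2$ that has no $\Z$-labeling with values in $\{\pm1,\dots,\pm(k-1)\}$ and no nowhere-zero labeling in any abelian group of order $k$.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{thm:discrete} from the following rigidity theorem, in which the group is arbitrary.

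\begin{theorem}\label{thm:triangle}
Let $q$ be a labeling of $S^2$ in an abelian group. If $\bm x,\bm y,\bm z\in S^2$ and $k,\ell,m$ are positive integers with $k\bm x+\ell\bm y+m\bm z=\bm0$, then
\[
k\,q(\bm x)+\ell\,q(\bm y)+m\,q(\bm z)=0 .
\]
\end{theorem}

Trines also occur in the foundations of quantum mechanics. Gleason's theorem~\cite{Gleason} derives the quantum probability rule in Hilbert spaces of dimension at least three, but it fails in dimension two. Caves et al.\ recovered the rule in dimension two from the measurements whose three outcomes form a trine on the Bloch sphere. Their argument uses spherical harmonics and assumes continuity.

\begin{theorem}[\cite{CFMR}]\label{thm:CFMR}
Let $p:S^2\to[0,1]$ be a continuous function whose values on every trine sum to $1$. Then $p(\bm x)=\frac13(1+\bm r\cdot\bm x)$ for some $\bm r\in\R^3$ with $\|\bm r\|\le1$.
\end{theorem}

Theorem~\ref{thm:triangle} shows that neither continuity nor measurability is needed.

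\begin{theorem}\label{thm:bounded}
Every bounded function $S^2\to\R$ whose values on every trine sum to $0$ is the restriction of a linear function.
\end{theorem}

Applying Theorem~\ref{thm:bounded} to $p-\frac13$, and noting that a linear function vanishes somewhere on $S^2$, we obtain two consequences. The second excludes the analogue of Conjecture~\ref{conj:Jain}(2) for circular flows.

\begin{corollary}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Theorem~\ref{thm:CFMR} holds without the word ``continuous''.
\item There is no real number $r$ for which $S^2$ has an $\R$-labeling $q$ with $1\le|q|\le r-1$.
\end{enumerate}
\end{corollary}

The idea of rotating preflows comes from the work of Li, Li, Luo and Su~\cite{LLLS} on $S^1$-flows. They rotate two-terminal preflows until the boundaries match and then glue them. In $\R^3$, a two-terminal preflow can still be rotated after its boundary has been fixed. We keep track of all these rotations at once, so that gluing produces linear equations over a commutative group ring. An identity between Eisenstein integers makes the equations overdetermined, and a second identity, in $\Z[\sqrt{-15}]$, deals with the prime $2$. Two further devices are borrowed. Adding a function on the sphere to a rotated copy of itself is classical in proofs of Gleason's theorem~\cite{CKM}. The passage from one isosceles triangle to all integer triangles is modeled on an observation of Glazyrin and Pak~\cite{GP} about polyhedral domes.

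Section~\ref{sec:reduction} develops the reduction operations, and Section~\ref{sec:triangle} proves Theorem~\ref{thm:triangle}. Theorems~\ref{thm:discrete} and~\ref{thm:bounded} are proved in Sections~\ref{sec:discrete} and~\ref{sec:bounded}. In Section~\ref{sec:remarks} we discuss the hypotheses, compare our result with a problem on domes, and state a conjecture.

\section{Reduction operations for labelings}\label{sec:reduction}

In this section and the next, $A$ is an abelian group and $q$ is an $A$-labeling of $S^2$. The definition gives
\begin{equation}\label{eq:add}
q(\bm x+\bm y)=q(\bm x)+q(\bm y)\qquad\text{whenever }\bm x,\ \bm y,\ \bm x+\bm y\in S^2 .
\end{equation}

\subsection{Rotating and gluing two-terminal preflows}

Fix a vector $\bm c\in S^2$, called the \emph{pole}. Choose orthonormal coordinates in which $\R^3=\C\times\R$ and $\bm c=(0,1)$. The last coordinate of a vector is its \emph{height}. Let $U=\C^*/\R^*$, and write $[z]$ for the class of $z\in\C^*$. Note that $[z]^{-1}=[\bar z]$.

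Let $0\le h<1$ and $|\omega|=1$. Placing the unit vectors $(\pm\sqrt{1-h^2}\,\omega,\,h)$ on two parallel edges gives a two-terminal $S^2$-preflow with boundary $\pm2h\bm c$. Changing $\omega$ rotates the preflow and preserves its boundary. We record the total label in every position.

\begin{definition}
For $0\le h<1$, define $w_h:U\to A$ by
\[
w_h([\omega])=q\bigl(\sqrt{1-h^2}\,\omega,\,h\bigr)+q\bigl(-\sqrt{1-h^2}\,\omega,\,h\bigr)\qquad(|\omega|=1).
\]
\end{definition}

The functions $U\to A$ form a module over the commutative group ring $R=\Z[U]$, where $(\alpha f)(\beta)=f(\alpha\beta)$ for $\alpha,\beta\in U$. We identify $A$ with the submodule of constant functions, on which $U$ acts trivially. Let $M$ be the quotient by this submodule, and let $\bar w_h\in M$ be the image of $w_h$. Since $q$ is odd and satisfies~\eqref{eq:add}, we have
\begin{equation}\label{eq:null}
w_0=0,\qquad w_{1/2}=q(\bm c),\qquad \bar w_0=\bar w_{1/2}=0 .
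\end{equation}

Call a pair $(a,b)$ of nonnegative reals \emph{admissible} if $s:=a+b<1$ and
\[
\Delta:=\tfrac34-a^2-ab-b^2\ge0 .
\]
Expanding both sides verifies the identities
\begin{align}
(\tfrac12-as)^2+\Delta&=(1-a^2)(1-s^2),\label{eq:norm}\\
\bigl(\tfrac12-as+i\sqrt\Delta\bigr)\bigl(\tfrac12-bs+i\sqrt\Delta\bigr)&=-(1-s^2)\bigl(\tfrac12+ab-i\sqrt\Delta\bigr),\notag
\end{align}
and~\eqref{eq:norm} also holds with $b$ in place of $a$. An admissible pair thus determines three elements of $U$:
\begin{equation}\label{eq:angles}
\xi=\bigl[\tfrac12-as+i\sqrt\Delta\bigr],\qquad
\zeta=\bigl[\tfrac12-bs+i\sqrt\Delta\bigr],\qquad
\kappa=\xi\zeta=\bigl[\tfrac12+ab-i\sqrt\Delta\bigr].
\end{equation}

\begin{lemma}[Gluing Lemma]\label{lem:glue}
If $(a,b)$ is admissible, then
\[
w_{a+b}=\xi w_a+\zeta^{-1}w_b=\xi^{-1}w_a+\zeta w_b .
\]
Consequently, $(\zeta-\zeta^{-1})w_{a+b}=(\kappa-\kappa^{-1})w_a$.
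\end{lemma}

\begin{proof}
Put $\rho=\sqrt{1-s^2}$. For $|\omega|=1$, let
\[
\bm x=\Bigl(\frac{\frac12-as+i\sqrt\Delta}{\rho}\,\omega,\ a\Bigr),\qquad
\bm y=\Bigl(\frac{\frac12-bs-i\sqrt\Delta}{\rho}\,\omega,\ b\Bigr).
\]
These are unit vectors by~\eqref{eq:norm}, and their sum is the unit vector $(\rho\omega,s)$. Apply~\eqref{eq:add} for $\omega$ and for $-\omega$, and add the results. This gives
\[
w_s([\omega])=w_a(\xi[\omega])+w_b(\zeta^{-1}[\omega]),
\]
which is the first equation. Replacing $i\sqrt\Delta$ by $-i\sqrt\Delta$ gives the second. For the last assertion, multiply the first equation by $\zeta$ and the second by $\zeta^{-1}$, and subtract.
\end{proof}

\subsection{Congruent heights and a law of cosines}

For $h,h'\in[0,1)$, write $h\sim h'$ if $h+h'$ or $h-h'$ lies in $\frac12\Z$.

\begin{lemma}\label{lem:heights}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $h\sim h'$, then there is $g\in\pm U\subseteq R$ with $\bar w_{h'}=g\bar w_h$ and $g^2\bar w_h=\bar w_h$. In particular, $R\bar w_h=R\bar w_{h'}$.
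\item If $0\le h<\frac12$, then $w_{2h}=(\xi+\xi^{-1})w_h$, where $\xi$ belongs to the pair $(h,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $R$ is commutative, the existence of such a $g$ is an equivalence relation on heights. It therefore suffices to treat $h'=\frac12+h$ and $h'=\frac12-h$, where $0\le h<\frac12$.

The pair $(h,\frac12)$ is admissible, with $\Delta=(\frac12-h)(1+h)$. Lemma~\ref{lem:glue} and~\eqref{eq:null} give
\[
\bar w_{1/2+h}=\xi\bar w_h=\xi^{-1}\bar w_h .
\]
The pair $(h,\frac12-h)$ is admissible, with $\Delta\ge\frac12$. For this pair the left side in Lemma~\ref{lem:glue} vanishes in $M$, so
\[
\bar w_{1/2-h}=-\kappa\bar w_h=-\kappa^{-1}\bar w_h .
\]

(2) The pair $(h,h)$ is admissible and has $\xi=\zeta$. Apply Lemma~\ref{lem:glue}.
\end{proof}

For $v\in M$, the cyclic module $Rv$ is isomorphic to $R/\operatorname{Ann}(v)$. It is therefore a commutative ring with identity $v$, in which $(rv)(r'v)=rr'v$. This allows us to multiply the two equations of Lemma~\ref{lem:glue}.

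\begin{lemma}\label{lem:cos}
Let $v\in M$, and take products in the ring $Rv$.
\begin{enumerate}[label=(\arabic*)]
\item If $(a,b)$ is admissible and two of $\bar w_a,\bar w_b,\bar w_{a+b}$ lie in $Rv$, then so does the third, and
\begin{align}
\bar w_{a+b}^2&=\bar w_a^2+\bar w_b^2+(\kappa+\kappa^{-1})\,\bar w_a\bar w_b,\label{eq:cos1}\\
\bar w_b^2&=\bar w_a^2+\bar w_{a+b}^2-(\xi+\xi^{-1})\,\bar w_a\bar w_{a+b}.\label{eq:cos2}
\end{align}
\item If $h\sim h'$ and $\bar w_h\in Rv$, then $\bar w_{h'}\in Rv$ and $\bar w_{h'}^2=\bar w_h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion holds because $\xi$ and $\zeta$ are units of $R$. Multiplying the two expressions for $\bar w_{a+b}$ in Lemma~\ref{lem:glue} gives~\eqref{eq:cos1}. Multiplying $\zeta^{-1}\bar w_b=\bar w_{a+b}-\xi\bar w_a$ by $\zeta\bar w_b=\bar w_{a+b}-\xi^{-1}\bar w_a$ gives~\eqref{eq:cos2}.

(2) With $g$ as in Lemma~\ref{lem:heights}(1), we have $\bar w_{h'}^2=(g^2\bar w_h)\bar w_h=\bar w_h^2$.
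\end{proof}

\subsection{Cones over integer triangles}

An \emph{integer triangle} is a nondegenerate triangle in $\R^3$ whose side lengths are integers. If two points $P,P'$ are at a positive integer distance $d$, put
\[
q(P,P')=d\,q\bigl((P'-P)/d\bigr).
\]
Then $q(P',P)=-q(P,P')$. An integer triangle $P_1P_2P_3$ is \emph{balanced for $q$} if
\[
q(P_1,P_2)+q(P_2,P_3)+q(P_3,P_1)=0 .
\]

Consider a triangle with sides $n,n,j$, and take the direction of its base as the pole. Traversed from one end of the base to the other, its legs have height $j/(2n)$ after normalization, and they have opposite horizontal components. Hence all triangles with sides $n,n,j$ are balanced for $q$ if and only if
\begin{equation}\label{eq:iso}
n\,w_{j/(2n)}=j\,q(\bm c)\qquad\text{for every pole }\bm c .
\end{equation}

\begin{lemma}\label{lem:cone}
Suppose that, for some integer $n\ge2$, we have $n\,w_{1/(2n)}=q(\bm c)$ for every pole $\bm c$. Then every integer triangle is balanced for $q$.
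\end{lemma}

\begin{proof}
For $1\le j\le n$, the pair $(\frac j{2n},\frac1{2n})$ has sum at most $\frac34$, so it is admissible. Since $U$ acts trivially on constants, Lemma~\ref{lem:glue} and induction on $j$ give~\eqref{eq:iso} for $1\le j\le n+1$.

Let $P_1P_2P_3$ be an integer triangle with sides at most $n+1$ and circumradius at most $n$. There is a point $O$ at distance $n$ from all three vertices. The triangles $OP_1P_2$, $OP_2P_3$ and $OP_3P_1$ are balanced by~\eqref{eq:iso}. When their three equations are added, the terms involving $O$ cancel. Thus $P_1P_2P_3$ is balanced.

A triangle with sides $n+1,n+1,1$ has circumradius
\[
\frac{(n+1)^2}{\sqrt{4(n+1)^2-1}}\le\frac{n+1}{\sqrt3}\le n,
\]
so it is balanced. The hypothesis of the lemma therefore holds for $n+1$, and by induction for all larger integers. Every integer triangle satisfies the conditions of the preceding paragraph once $n$ is large enough.
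\end{proof}

\section{Integer triangles: proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

By Lemma~\ref{lem:cone}, it is enough to balance the triangles of one isosceles shape. We do this in two steps. In both, the pole is arbitrary.

\subsection{Heights with denominator $16$}

\begin{lemma}\label{lem:16}
We have $4\bar w_{1/4}=0$.
\end{lemma}

\begin{proof}
Write $v_j=\bar w_{j/16}$ and $t=i\sqrt3$. For the pair $(\frac j{16},\frac k{16})$, put $D=192-j^2-jk-k^2$, so that $\Delta=D/256$. Multiplying the representatives in~\eqref{eq:angles} by $256$ gives
\begin{gather*}
\xi=\bigl[128-j(j+k)+16i\sqrt D\bigr],\qquad
\zeta=\bigl[128-k(j+k)+16i\sqrt D\bigr],\\
\kappa=\bigl[128+jk-16i\sqrt D\bigr].
\end{gather*}
We need the following four admissible pairs.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l}
$(j,k)$ & $D$ & elements of $U$\\ \hline
$(0,12)$ & $48$ & $\zeta=[-16+64t]=[1-4t]$\\
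$(2,8)$ & $108$ & $\xi=[108+96t]=[9+8t]$\\
$(3,9)$ & $75$ & $\xi=[92+80t]=[23+20t]$, \quad $\zeta=[20+80t]=[1+4t]$\\
$(3,12)$ & $3$ & $\kappa=[164-16t]=[41-4t]$
\end{tabular}
\end{center}
Set
\[
\sigma=[1+4t],\qquad \lambda=[9+8t],\qquad \alpha=[23+20t].
\]
The element in the first row is $\sigma^{-1}$. The element in the last row is $\alpha\lambda^2$, because of the following identity of Eisenstein integers:
\[
(23+20t)(9+8t)^2=(23+20t)(-111+144t)=-273\,(41-4t).
\]

We have $\frac6{16}\sim\frac2{16}$ and $\frac4{16}\sim\frac{12}{16}$. The two parts of Lemma~\ref{lem:heights} therefore give
\begin{equation}\label{eq:chain}
Rv_3\supseteq Rv_6=Rv_2\supseteq Rv_4=Rv_{12}.
\end{equation}
By Lemma~\ref{lem:cos}(1), applied to the last two rows, $v_9$ and $v_{15}$ also lie in $Rv_3$.

Next we determine how $\sigma$, $\lambda^2$ and $\alpha^2$ act on $v_{12}$. We apply Lemma~\ref{lem:glue} to the first three rows, recalling that $v_0=v_8=0$.
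\begin{itemize}
\item The first row gives $\sigma v_{12}=v_{12}$.
\item The second row gives $v_{10}=\lambda v_2=\lambda^{-1}v_2$. Thus $\lambda^2$ fixes $v_2$, and by~\eqref{eq:chain} it fixes $v_{12}$.
\item The third row gives
\[
\bigl(\alpha\sigma-(\alpha\sigma)^{-1}\bigr)v_3=(\sigma-\sigma^{-1})v_{12}=0 .
\]
Thus $(\alpha\sigma)^2$ fixes $v_3$, and by~\eqref{eq:chain} it fixes $v_{12}$. Hence $\alpha^2v_{12}=v_{12}$.
\end{itemize}
It follows that each of $\alpha^{\pm1}$ and $(\alpha\lambda^2)^{\pm1}$ sends $v_{12}$ to $\alpha v_{12}$.

Now compute in the ring $Rv_3$, whose identity is $v_3$. Equation~\eqref{eq:cos2} for the third row and equation~\eqref{eq:cos1} for the fourth row become
\[
v_9^2=v_3^2+v_{12}^2-2\alpha v_{12},\qquad
v_{15}^2=v_3^2+v_{12}^2+2\alpha v_{12}.
\]
Since $\frac9{16}+\frac{15}{16}=\frac32$, Lemma~\ref{lem:cos}(2) gives $v_9^2=v_{15}^2$. Therefore $4\alpha v_{12}=0$. As $\alpha$ is a unit of $R$ and $Rv_4=Rv_{12}$, we conclude that $4v_4=0$.
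\end{proof}

\subsection{Heights with denominator $9$}

The next lemma will remove the factor $4$.

\begin{lemma}\label{lem:9}
There is $r\in R$ such that $\bar w_{1/3}=2r\,\bar w_{1/3}$.
\end{lemma}

\begin{proof}
This time write $v_j=\bar w_{j/9}$ and $\tau=i\sqrt{15}$. We use two admissible pairs.
\begin{itemize}
\item The pair $(\frac13,\frac13)$ has $\Delta=\frac5{12}$ and $\xi=[\frac5{18}+\frac{\tau}6]=[5+3\tau]$. Call this element $\mu$.
\item The pair $(\frac19,\frac79)$ has $\Delta=\frac{15}{324}$ and $\kappa=[\frac{95}{162}-\frac{\tau}{18}]=[95-9\tau]$.
\end{itemize}
Since
\[
(5+3\tau)^3=-20\,(95+9\tau),
\]
the second element is $\kappa=\mu^{-3}$.

We have $\frac j9\sim\frac{9-j}9$ for $1\le j\le8$, so Lemma~\ref{lem:heights} gives
\[
Rv_1\supseteq Rv_2\supseteq Rv_4\supseteq Rv_8=Rv_1\qquad\text{and}\qquad Rv_7=Rv_2 .
\]
All these modules are therefore equal. In particular, $v_7$ is invertible in the ring $Rv_1$. The admissible pair $(\frac19,\frac29)$ shows that $v_3\in Rv_1$.

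Compute in the ring $Rv_1$. By Lemma~\ref{lem:cos}(2) we have $v_8^2=v_1^2$. Equation~\eqref{eq:cos1} for the pair $(\frac19,\frac79)$ thus reads $v_7^2+(\mu^3+\mu^{-3})v_7=0$. Put $\theta=\mu+\mu^{-1}$ and cancel $v_7$ to obtain
\[
v_7=-(\mu^3+\mu^{-3})v_1=(3\theta-\theta^3)v_1 .
\]

By Lemma~\ref{lem:heights}(2), $v_6=\theta v_3$. By Lemma~\ref{lem:heights}(1), $v_6=gv_3$ for some $g$ with $g^2v_3=v_3$. Hence $\theta^2v_3=g^2v_3=v_3$, and so
\[
v_7v_3=(3\theta-\theta^3)v_3=2\theta v_3 .
\]
Multiplying by the inverse of $v_7$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:triangle}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:triangle}]
If two of $\bm x,\bm y,\bm z$ lie on a line through the origin, then all three do, and the conclusion holds because $q$ is odd. Otherwise $k\bm x,\ell\bm y,m\bm z$ are the sides of an integer triangle. So we must show that every integer triangle is balanced for $q$.

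Fix any pole $\bm c$. By Lemma~\ref{lem:16}, the function $4w_{1/4}$ is constant. Lemma~\ref{lem:heights}(2) and~\eqref{eq:null} then give
\[
4q(\bm c)=4w_{1/2}=2\cdot4w_{1/4}.
\]
This is the hypothesis of Lemma~\ref{lem:cone} for the labeling $4q$ with $n=2$. Hence every integer triangle is balanced for $4q$. Applying~\eqref{eq:iso} to the labeling $4q$ and the triangles with sides $3,3,1$ and $3,3,2$, we obtain
\begin{equation}\label{eq:four}
4\bigl(3w_{1/6}-q(\bm c)\bigr)=0\qquad\text{and}\qquad 12\,\bar w_{1/3}=0 .
\end{equation}

Using Lemma~\ref{lem:9} twice gives $3\bar w_{1/3}=12r^2\bar w_{1/3}=0$. Since $\frac16\sim\frac13$, it follows that $3\bar w_{1/6}=0$. Thus $3w_{1/6}$ is a constant $\gamma\in A$. Lemma~\ref{lem:glue}, for the pairs $(\frac16,\frac16)$ and $(\frac16,\frac13)$, now gives
\[
3w_{1/3}=2\gamma\qquad\text{and}\qquad 3q(\bm c)=3w_{1/2}=3\gamma .
\]
So $\gamma-q(\bm c)$ is annihilated by $3$, and by~\eqref{eq:four} it is also annihilated by $4$. Therefore $3w_{1/6}=q(\bm c)$.

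The pole was arbitrary, so Lemma~\ref{lem:cone} applies to $q$ with $n=3$ and completes the proof.
\end{proof}

\section{Labelings in finitely generated groups}\label{sec:discrete}

We first translate Theorem~\ref{thm:triangle} back into the language of flows. This supplies the finite sets in Theorem~\ref{thm:discrete}.

\begin{proposition}\label{prop:graph}
Let $\bm x,\bm y,\bm z\in S^2$ span a plane, and suppose that $k\bm x+\ell\bm y+m\bm z=\bm0$ for positive integers $k,\ell,m$. Then there are an oriented graph $G$, a vertex $u$ of $G$, and an $S^2$-flow $f$ of $G$ such that
\begin{enumerate}[label=(\arabic*)]
\item every vertex other than $u$ has degree three;
\item $u$ has degree $k+\ell+m$, all its edges are directed away from it, and $f$ takes the values $\bm x,\bm y,\bm z$ on $k,\ell,m$ of these edges, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the abelian group generated by symbols $e_{\bm p}$, for $\bm p\in S^2$, subject only to $e_{-\bm p}=-e_{\bm p}$. It is free, and one symbol from each antipodal pair forms a basis. Let $T$ be the subgroup generated by the sums of the three symbols of each trine. The map $\bm p\mapsto e_{\bm p}+T$ is an $(F/T)$-labeling of $S^2$. By Theorem~\ref{thm:triangle},
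\[
ke_{\bm x}+\ell e_{\bm y}+me_{\bm z}\in T .
\]
The negative of a trine is a trine. Hence there is a finite list of trines, possibly with repetitions, whose symbols add up to $-(ke_{\bm x}+\ell e_{\bm y}+me_{\bm z})$ in $F$.

For each trine in the list, create a vertex with three half-edges marked by its vectors. Create also a vertex $u$ with $k,\ell,m$ half-edges marked $\bm x,\bm y,\bm z$, respectively. Since $F$ is free, every vector occurs as a mark exactly as often as its negative. We may therefore join the half-edges in pairs with opposite marks. No vertex carries two opposite marks, so no loop is formed.

Direct the edges at $u$ away from $u$, direct the other edges arbitrarily, and give each edge the mark at its tail. The boundary at each vertex is the sum of its marks, which is zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:discrete}]
For every $\bm z\in S^2$ and every positive integer $k$, a triangle with sides $k,k,1$ provides $\bm x,\bm y\in S^2$ with $k\bm x+k\bm y+\bm z=\bm0$. These three vectors span a plane.

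(1) Let $q$ be an $A$-labeling of $S^2$, and let $H$ be the subgroup generated by its values. By Theorem~\ref{thm:triangle},
\begin{equation}\label{eq:div}
q(\bm z)=-k\bigl(q(\bm x)+q(\bm y)\bigr).
\end{equation}
Thus $H=kH$ for every $k\ge1$. As a subgroup of $A$, the group $H$ is finitely generated, and a finitely generated divisible abelian group is trivial.

(2) Fix $k$ and such a triple $\bm x,\bm y,\bm z$, and take $G,u,f$ from Proposition~\ref{prop:graph}. Let $X_k$ consist of the values of $f$ and their negatives. Let $q$ be a labeling of $X_k$ in any abelian group. Then $q\circ f$ has zero boundary at every vertex other than $u$. The boundaries at all vertices sum to zero, so the boundary at $u$ vanishes too. This is~\eqref{eq:div}. If the group has order $k$, then $q(\bm z)=0$. If the group is $\Z$, then $k$ divides $q(\bm z)$, so $q(\bm z)\notin\{\pm1,\dots,\pm(k-1)\}$.
\end{proof}

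\section{Bounded real labelings}\label{sec:bounded}

Theorem~\ref{thm:bounded} does not assume that the function is odd, so we check this first.

\begin{lemma}\label{lem:odd}
If the values of $q:S^2\to\R$ on every trine sum to $0$, then $q$ is an $\R$-labeling.
\end{lemma}

\begin{proof}
The even function $e(\bm x)=q(\bm x)+q(-\bm x)$ also sums to zero on every trine. Let $\bm x,\bm y\in S^2$ be orthogonal. Choose a regular tetrahedron $P_1P_2P_3P_4$ with unit edges such that $P_2-P_1=\bm x$ and $P_4-P_3=\bm y$. Put $e_{jk}=e(P_k-P_j)=e_{kj}$.

The three numbers $e_{jk}$ on each face sum to zero. Add the equations of the two faces containing $P_1P_2$, and subtract those of the two faces containing $P_3P_4$. The result is $2e_{12}-2e_{34}=0$, so $e(\bm x)=e(\bm y)$.

Any two unit vectors have a common orthogonal unit vector. Hence $e$ is constant, and the constant is $0$ because $e$ sums to zero on a trine.
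\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bounded}]
Let $q$ be such a function, with $|q|\le K$. By Lemma~\ref{lem:odd}, it is a labeling. Extend it to $\R^3$ by $Q(\bm0)=0$ and $Q(\bm v)=\|\bm v\|\,q(\bm v/\|\bm v\|)$ for $\bm v\ne\bm0$. After clearing denominators, Theorem~\ref{thm:triangle} gives
\begin{equation}\label{eq:Q}
Q(\bm u+\bm v)=Q(\bm u)+Q(\bm v)\qquad\text{whenever }\|\bm u\|,\ \|\bm v\|,\ \|\bm u+\bm v\|\text{ are rational}.
\end{equation}

Let $\delta\in(0,1]$ be rational, and let $\bm x,\bm y\in S^2$ satisfy $\|\bm x-\bm y\|<\delta$. There is $\bm z\in S^2$ at distance exactly $\delta$ from both $\bm x$ and $\bm y$. By~\eqref{eq:Q},
\[
|q(\bm x)-q(\bm y)|=|Q(\bm x-\bm z)+Q(\bm z-\bm y)|\le2K\delta .
\]
Thus $q$ is continuous, and so is $Q$.

The side lengths of a nondegenerate triangle can be varied independently. Hence the pairs $(\bm u,\bm v)$ in~\eqref{eq:Q} are dense in $\R^3\times\R^3$. It follows that $Q$ is additive, and a continuous additive function is linear.
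\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The hypotheses, and a comparison with domes}

Theorems~\ref{thm:discrete} and~\ref{thm:triangle} hold for $S^d$ with any $d\ge2$, since one can restrict a labeling to a three-dimensional subspace. They fail for $S^1$, where the inscribed regular hexagons can be labeled independently of one another. Boundedness cannot be dropped from Theorem~\ref{thm:bounded}. Indeed, $S^2$ generates the group $\R^3$, so a discontinuous additive map $\R^3\to\R$ restricts to a labeling that is not linear.

Proposition~\ref{prop:graph} is related to a question of Kenyon. A \emph{dome} over a closed polygon with integer sides is a polyhedral surface that is made of unit equilateral triangles and has that polygon as its boundary. Glazyrin and Pak~\cite{GP} proved that some polygons have no dome, and they conjectured that the triangle with sides $2,2,1$ is one of them. The dual graph of an oriented dome over this triangle would be a graph as in Proposition~\ref{prop:graph}. The converse does not follow, because the triangles at the vertices of our graph are specified only up to translation and need not fit together. We therefore do not decide their conjecture. Theorem~\ref{thm:triangle} does show that no additive invariant depending only on the directions of the unit edges can prove it.

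\subsection{A conjecture on circle-valued labelings}

Our results exclude integer labelings, labelings in finite groups, and bounded real labelings that avoid zero. There is one more way in which a labeling could produce circular flows: it could take values in $\R/\Z$ and stay away from $0$. The divisibility argument of Section~\ref{sec:discrete} says nothing about this case, since $\R/\Z$ is divisible. We expect that the answer is again negative.

\begin{conjecture}
Every $(\R/\Z)$-labeling of $S^2$ takes values arbitrarily close to $0$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{CFMR}
C.~M.~Caves, C.~A.~Fuchs, K.~K.~Manne, and J.~M.~Renes,
\emph{Gleason-type derivations of the quantum probability rule for generalized measurements},
Found. Phys. \textbf{34} (2004), 193--209.

\bibitem{CKM}
R.~Cooke, M.~Keane, and W.~Moran,
\emph{An elementary proof of Gleason's theorem},
Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 117--128.

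\bibitem{GP}
A.~Glazyrin and I.~Pak,
\emph{Domes over curves},
Int. Math. Res. Not. IMRN (2022), no.~18, 14067--14104.

\bibitem{Gleason}
A.~M.~Gleason,
\emph{Measures on the closed subspaces of a Hilbert space},
J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem{HMM}
H.~Houdrouge, B.~Miraftab, and P.~Morin,
\emph{$2$-dimensional unit vector flows},
arXiv:2602.21526, 2026.

\bibitem{Jain}
K.~Jain,
\emph{Unit vector flows},
Open Problem Garden (2007),
\url{http://www.openproblemgarden.org/op/unit_vector_flows}.

\bibitem{LLLSp}
C.~Li, J.~Li, R.~Luo, and B.~Su,
\emph{High-dimensional $p$-normed flows},
arXiv:2601.12036, 2026.

\bibitem{LLLS}
C.~Li, J.~Li, R.~Luo, and B.~Su,
\emph{Reduction operations and characterizations of $S^1$-flows in graphs},
arXiv:2608.18725, 2026.

\bibitem{MMRT}
D.~Mattiolo, G.~Mazzuoccolo, J.~Rajn\'ik, and G.~Tabarelli,
\emph{On $d$-dimensional nowhere-zero $r$-flows on a graph},
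European J. Math. \textbf{9} (2023), 101.

\bibitem{Seymour}
P.~D.~Seymour,
\emph{Nowhere-zero $6$-flows},
J. Combin. Theory Ser. B \textbf{30} (1981), 130--135.

\bibitem{Thomassen}
C.~Thomassen,
\emph{Group flow, complex flow, unit vector flow, and the $(2+\epsilon)$-flow conjecture},
J. Combin. Theory Ser. B \textbf{108} (2014), 81--91.

\bibitem{Tutte54}
W.~T.~Tutte,
\emph{A contribution to the theory of chromatic polynomials},
Canad. J. Math. \textbf{6} (1954), 80--91.

\bibitem{Ulyanov}
N.~Ulyanov,
\emph{Graph Puzzles II.1: Counterexamples to Jain's Second Unit Vector Flows Conjecture},
arXiv:2603.23328, 2026.

\bibitem{Wang}
Y.~Wang, J.~Cheng, R.~Luo, and C.-Q.~Zhang,
\emph{Vector flows and integer flows},
SIAM J. Discrete Math. \textbf{29} (2015), 2166--2178.

\end{thebibliography}
\end{document}
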